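\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sfe}{\mathbb{S}^{n-1}}
\newcommand{\sfed}{\mathbb{S}^{1}}
\newcommand{\He}{\nabla^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{The automorphisms of Minkowski addition}
\author{Claude}
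\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all bijections of the family of convex bodies in $\R^n$ that preserve Minkowski addition. Up to translations of the images, they are the invertible linear maps. No continuity, monotonicity, equivariance or volume condition is assumed. As an application, we describe the isometry group of the space of convex bodies with the $L_2$ metric.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $\K^n$ the family of convex bodies, that is, of non-empty compact convex sets, in $\R^n$. Minkowski addition turns it into a commutative semigroup. An operator $\Phi:\K^n\to\K^n$ is \emph{Minkowski additive} if
$$
\Phi(K+L)=\Phi K+\Phi L,\quad\forall\,K,L\in\K^n,
$$
and it is an \emph{automorphism} if it is also bijective. Every $g\in\GL(n)$ gives an automorphism. The problem we address is whether there are essentially different ones, or equivalently, whether the addition alone remembers the linear structure of $\R^n$.

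Additive operators are abundant, and they are usually studied under further hypotheses. Those which are continuous and commute with rotations go back to Schneider \cite{Sch74a}; see also Kiderlen \cite{Kid} and Dorrek \cite{Dor}. Without any equivariance, Schneider obtained rigidity from the volume $V_n$.

\begin{known}[\cite{Sch74b}]\label{A}
Let $n\ge2$. If $\Phi:\K^n\to\K^n$ is Minkowski additive and $V_n(\Phi K)=V_n(K)$ for all $K$, then $\Phi K=gK+t(K)$, with a volume preserving linear map $g$ and a Minkowski additive map $t:\K^n\to\R^n$.
\end{known}

Abardia-Ev\'equoz, Colesanti and Saor\'in G\'omez \cite{ACS} studied continuous, translation invariant additive operators for which $V_n(\Phi K)$ is only comparable to $V_n(K)$. The closest result on bijections that we know is due to Artstein-Avidan and Milman.

\begin{known}[\cite{AM}]\label{B}
Let $n\ge 2$. Every Minkowski additive bijection of the class of closed, possibly unbounded, convex sets in $\R^n$ containing the origin is induced by an element of $\GL(n)$.
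\end{known}

In that class the addition detects inclusions: for a cone $C$, one has $K\subset C$ exactly when $K+C=C$. In $\K^n$ the cancellation law holds and there is no such device. Segments cannot be singled out as the indecomposable elements either, since for $n\ge3$ indecomposable bodies are dense (see \cite[Section 3.2]{Sch}). To our knowledge, the automorphisms of $\K^n$ have not been determined before, even among continuous operators. Our main result settles the problem.

\begin{theorem}\label{main}
Let $n\ge2$. An operator $\Phi:\K^n\to\K^n$ is an automorphism if and only if
$$
\Phi K=gK+t(K),\quad\forall\,K\in\K^n,
$$
where $g\in\GL(n)$, the map $t:\K^n\to\R^n$ is Minkowski additive, and $x\mapsto gx+t(\{x\})$ is a bijection of $\R^n$.
\end{theorem}

Thus the automorphism group of the semigroup of translation classes of convex bodies is $\GL(n)$. In particular, an automorphism is continuous and monotonic up to translations, and it multiplies volumes by a constant. The map $t$ may well be discontinuous. An example is $t(K)=\st(F(K,u))-\st(K)$, where $\st$ is the Steiner point and $F(K,u)$ is the face with a fixed normal $u$. Injectivity cannot replace bijectivity, as the operator $K\mapsto K+V_1(K)B$ shows; here $B$ is the unit ball and $V_1$ is the first intrinsic volume.

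Schneider \cite{Sch75} proved that the bijective isometries of $\K^n$ with the Hausdorff metric are induced by rigid motions. Theorem~\ref{main} answers the same question for the $L_2$ distance $\delta_2$ of support functions (see Vitale \cite{Vit}). The group turns out to be larger.

\begin{theorem}\label{isom}
Let $n\ge2$. A bijection $\Phi$ of $\K^n$ is an isometry for $\delta_2$ if and only if there are $g_1,g_2\in\mathrm{O}(n)$ and $x\in\R^n$ such that
$$
\Phi K=g_1(K-\st(K))+g_2\st(K)+x,\quad\forall\,K\in\K^n.
$$
\end{theorem}

The plan of the proof is taken from \cite{ACS}. There, a global hypothesis on an additive operator is shown to force segments to go to segments. This produces bijections of the Grassmannians, and the operator is then reconstructed from its values on segments. In \cite{ACS} the first step uses mixed volumes, and the last one uses continuity and the Klain function. None of these is available here. For the first step we transport multiplication by cut-off functions through the automorphism; the resulting operators resemble elements of the ideal center of an ordered vector space \cite{Wil}. For the last step we glue a convex body to approximating polytopes, in the spirit of the fundamental estimate of $\Gamma$-convergence \cite{DM}.

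Section~\ref{prel} fixes the notation and the tools. In Section~\ref{local} we attach a continuous map of the sphere to an automorphism, and in Section~\ref{grass} we show that it is projective. Theorem~\ref{main} is proved in Section~\ref{general} for $n\ge3$ and in Section~\ref{plane} for $n=2$. Section~\ref{iso} contains the proof of Theorem~\ref{isom}. Two lemmas on support functions are proved in the appendix.

\section{Preliminaries}\label{prel}

\subsection{Notation}
We write $S_v=[-v,v]$ and $\|K\|=\max_{x\in K}|x|$, and $|E|$ is the length of a segment $E$. Subsets of the unit sphere $\sfe$ are identified with the cones they generate in $\R^n\setminus\{0\}$. A \emph{cut-off} is a $C^\infty$ function $\chi:\sfe\to[0,1]$, extended homogeneously of degree $0$. The letter $C$ denotes positive constants which may change from line to line.

\subsection{Convex bodies}
Standard facts on convex bodies can be found in \cite{Sch}. Let $h_K$ be the support function of $K$, and let $\D$ be the vector space of differences of support functions. For $f,g\in\D$ we write
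$$
f\preceq g\ \text{ if $g-f$ is convex},\qquad f\equiv g\ \text{ if $g-f$ is linear}.
$$
So $h_K\preceq h_L$ means that $K$ is a Minkowski summand of $L$. Every summand of a segment or of a triangle is homothetic to it, or is a point.

For $f\in\D$ let $f_x(e)=f'(x;e)$ be the one-sided directional derivative at $x\neq0$. Then $(h_K)_x=h_{F(K,x)}$, and $h_K$ is differentiable at $x$ exactly when $F(K,x)$ is a point. If $g-f$ is convex near $x$, then $f_x\preceq g_x$. Faces depend upper semicontinuously on $(K,x)$; in particular, $\diam F(K,\cdot)$ is upper semicontinuous. The \emph{jump} of $f$ at $x$ in direction $e$ is
$$
J_ef(x)=f_x(e)+f_x(-e).
$$
For convex $f$ it equals $\inf_{t>0}(f(x+te)+f(x-te)-2f(x))/t$. Hence it is upper semicontinuous in $(f,x)$ under locally uniform convergence of convex functions.

The Steiner point is Minkowski additive and satisfies $\st(K)\in K$. The function $\ip{\st(K)}{\cdot}$ is the orthogonal projection of $h_K$ onto the linear functions in $L_2(\sfe)$.

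\subsection{Hessian measures}
For $f\in\D$, the distributional Hessian $\He f$ is a Radon measure on $\R^n\setminus\{0\}$ with values in the symmetric matrices, and it annihilates the radial direction. We have $f\preceq g$ if and only if $\He f\le\He g$. Such an inequality can be checked on the members of an open cover or of a finite Borel partition. Every smooth $f\in\D$ satisfies $-Ch_B\preceq f\preceq Ch_B$.

Let $v\in\sfe$. The restriction of $h_K$ to $v^\perp$ is differentiable almost everywhere, so $F(K,x)$ is a point or a segment parallel to $v$ for almost every $x\in v^\perp$. The formula for the jump part of the derivative of a BV function \cite[Chapter 3]{AFP} gives
\begin{equation}\label{jump}
\He f=(J_vf)\,v\otimes v\,\mathcal H^{n-1}\quad\text{on }v^\perp,\qquad\forall\,f\in\D.
\end{equation}
If $P$ is a polytope, $\He h_P$ is carried by the relative interiors of the normal cones of its edges. Near a point of such a set, $h_P\equiv h_E$ for the corresponding edge $E$.

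For a cut-off $\chi$ put
$$
\Theta_\chi(f)=\He(\chi f)-\chi\He f=\nabla\chi\otimes\nabla f+\nabla f\otimes\nabla\chi+f\,\He\chi .
$$
This matrix field is bounded on $\sfe$, homogeneous of degree $-1$, and annihilates the radial direction. Writing $|\Theta|\le\Xi$ for $-\Xi\le\Theta\le\Xi$, we obtain
\begin{equation}\label{theta}
|\Theta_\chi(h_K)|\le C_\chi\|K\|\,\He h_B .
\end{equation}
Consequently $\chi\D\subset\D$ and
\begin{equation}\label{cut}
-C_\chi\|K\|h_B\preceq\chi h_K\preceq h_K+C_\chi\|K\|h_B .
\end{equation}
The next two lemmas are proved in the appendix.

\begin{lemma}\label{glue}
Let $\chi$ be a cut-off and let $K_m\to K$ in $\K^n$. There are convex bodies $R_m\to\{0\}$ such that $|\Theta_\chi(h_K-h_{K_m})|\le\He h_{R_m}$.
\end{lemma}

For $P\in\K^n$, let $A(P)$ be the closed set of points of $\sfe$ that have no neighborhood on which $h_P$ is linear. Call $y\in A(P)$ an \emph{edge point} if $h_P\equiv h_E$ near $y$ for some non-degenerate segment $E\subset y^\perp$.

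\begin{lemma}\label{edge}
If $\diam F(P,y)\ge c>0$ for all $y\in A(P)$, then the edge points are dense in $A(P)$.
\end{lemma}

\subsection{Normalized automorphisms}
The invertible elements of $\K^n$ are the points. Hence an automorphism $\Phi$ permutes the points, and it induces a bijection of the translation classes. It follows that its \emph{normalization}
$$
TK=\Phi K-\st(\Phi K)+\st(K)
$$
is again an automorphism. It satisfies $\st(TK)=\st(K)$ and fixes every point.

\begin{lemma}\label{basic}
A normalized automorphism $T$ extends, by $Th_K=h_{TK}$, to a linear bijection of $\D$ such that $f\preceq g$ if and only if $Tf\preceq Tg$. Moreover,
$$
\diam TK\le C\diam K,\qquad\|TK\|\le C\|K\|,\qquad\forall\,K\in\K^n .
$$
\end{lemma}

\begin{proof}
The extension is additive and bijective, and it preserves $\preceq$ in both directions. For rationals $0<q<\lambda<q'$ we get $qh_{TK}\preceq h_{T(\lambda K)}\preceq q'h_{TK}$. Letting $q,q'\to\lambda$ and comparing Steiner points gives $T(\lambda K)=\lambda TK$.

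If the first bound failed, there would be bodies $K_m\ni0$ with $\diam K_m\le2^{-m}$ and $\diam TK_m\ge m$. This is impossible, as each $TK_m$ is a summand of $T(\sum_jK_j)$. The second bound follows because $\st(K)\in K\cap TK$.
\end{proof}

\subsection{Two classical theorems}
Let $n\ge3$. We shall use the following results.
\begin{enumerate}[(T1)]
\item Let $A\subset\sfe$ be compact and homeomorphic to a subset $A'$ of $\mathbb S^{n-2}$. Then $\sfe\setminus A$ has two components if $A'=\mathbb S^{n-2}$, and is connected otherwise. This is a case of Alexander duality \cite[Chapter 6]{Spa}.
\item A bijection of the set of linear subspaces of $\R^n$ that preserves inclusions in both directions is induced by an element of $\GL(n)$. This is the fundamental theorem of projective geometry \cite[Chapter II]{Art}.
\end{enumerate}

\section{Localizing an automorphism}\label{local}

In Sections~\ref{local}--\ref{general} we assume that $n\ge3$ and that $T$ is a normalized automorphism. Put $M=T^{-1}B$, and let $G$ be the set of points where $h_M$ is differentiable. Its complement is a null set. For a cut-off $\chi$ define a linear operator on $\D$ by
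$$
Z_\chi f=T^{-1}(\chi\cdot Tf).
$$
By \eqref{cut} and Lemma~\ref{basic},
\begin{equation}\label{Z}
-C_\chi\|K\|h_M\preceq Z_\chi h_K\preceq h_K+C_\chi\|K\|h_M ,
\end{equation}
and therefore
\begin{equation}\label{Zface}
0\preceq(Z_\chi h_K)_u\preceq h_{F(K,u)},\quad\forall\,u\in G .
\end{equation}
We show that, on segments, $Z_\chi$ behaves like multiplication by a continuous function.

\begin{lemma}\label{scalar}
For $u\in G$ there is a number $z_\chi(u)\in[0,1]$ with the following property. If $L\in\K^n$, $E\subset u^\perp$ is a segment, and $h_L-h_E$ is smooth near $u$, then
$$
(Z_\chi h_L)_u\equiv z_\chi(u)\,h_E .
$$
\end{lemma}

\begin{proof}
Let $Q\subset u^\perp$ be a segment or a triangle. By \eqref{Zface}, $(Z_\chi h_Q)_u\equiv z(Q)h_Q$ for some $z(Q)\in[0,1]$, which is unchanged by translations and dilations of $Q$. If $\Delta\subset u^\perp$ is a triangle with edges $E_1,E_2,E_3$, then $\Delta+(-\Delta)$ is a translate of $E_1+E_2+E_3$. Hence
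$$
z(\Delta)h_\Delta+z(-\Delta)h_{-\Delta}\equiv\sum_iz(E_i)h_{E_i}.
$$
Comparing the edges at the outer normals of $\Delta$ gives $z(E_i)=z(\Delta)$ for all $i$. So $z(E)$ has the same value $z_\chi(u)$ for all segments $E\subset u^\perp$.

Now take a cut-off $\eta$, equal to $1$ near $u$ and supported where $h_L-h_E$ is smooth. Then
$$
h_L-h_E=\eta(h_L-h_E)+(1-\eta)h_L-(1-\eta)h_E .
$$
Each of the three terms has the form $h_K-Ch_B$, with $h_K$ differentiable at $u$. By \eqref{Zface}, $(Z_\chi(h_L-h_E))_u$ is linear.
\end{proof}

\begin{proposition}\label{cont}
The function $z_\chi$ extends continuously from $G$ to $\sfe$.
\end{proposition}

\begin{proof}
Write $z=z_\chi$ and fix $y\in\sfe$. We prove that $z(u)$ has a limit as $u\to y$ in $G$. For $f\in\D$ and $r>0$ set
$$
f^r(x)=\frac{f(y+rx)-f(y)}r,\quad x\in y^\perp .
$$
For $v$ in a bounded set and a fixed large $C$, the functions
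$$
a_v=Z_\chi h_{S_v}+Ch_M,\qquad b_v=h_{S_v}+2Ch_M-a_v
$$
are convex by \eqref{Z}. After moving a linear function from one to the other, they are uniformly Lipschitz. As $r\to0$, the functions $2Ch_M^r$ converge locally uniformly to a convex, $1$-homogeneous function $\mu$ on $y^\perp$. By Lemma~\ref{scalar},
\begin{equation}\label{Ja}
J_ea_v(u)=2\,|\ip ve|\,z(u),\quad\forall\,u\in G\cap v^\perp .
\end{equation}

We use the following observation.

$(*)$ \emph{Let $a_m,b_m,k_m,\mu_m$ be convex functions on $y^\perp$ with $a_m+b_m=k_m+\mu_m$, converging locally uniformly to $a,b,k,\mu$. If $x_m\to x$, $J_ek_m(x_m)\to J_ek(x)$ and $J_e\mu(x)=0$, then $J_ea_m(x_m)\to J_ea(x)$.}

Indeed, $\limsup J_ea_m(x_m)\le J_ea(x)$, and likewise for $b_m$. On the other hand, the lower limit of $J_ea_m(x_m)+J_eb_m(x_m)$ is at least $J_ek(x)=J_ea(x)+J_eb(x)$.

\medskip
\noindent{\bf Claim 1.} \emph{Let $r_m\to0$, $p_m\to p$ and $p_m'\to p'$, where $p,p'\in y^\perp$ are linearly independent. If $u_m=y+r_mp_m$ and $u_m'=y+r_mp_m'$ lie in $G$, then $z(u_m)-z(u_m')\to0$.}

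Choose $w_m\to w$ in $y^\perp$ with $\ip{w_m}{p_m}=\ip{w_m}{p_m'}=1$, and put $v_m=w_m-r_my$. Then $v_m$ is orthogonal to $u_m$ and $u_m'$, and
$$
h_{S_{v_m}}^{r_m}(x)=|\ip{w_m}x-1|-1 .
$$
We may pass to subsequences, so assume that $a_{v_m}^{r_m}\to a$ and $b_{v_m}^{r_m}\to b$. Since $\mu$ is linear on rays, $J_p\mu(p)=0$. From $(*)$ and \eqref{Ja} we get $2z(u_m)\to J_pa(p)$, and similarly $2z(u_m')\to J_{p'}a(p')$.

Off the hyperplane $\Pi=\{\ip w\cdot=1\}$ of $y^\perp$ we have $0\le\He a\le\He\mu$. As $\He\mu$ annihilates the radial direction, so does $\He a$. This says that the gradient of $\ip x{\nabla a(x)}-a(x)$ vanishes there. So this function is almost everywhere equal to a constant $c_1$ on the side of $\Pi$ containing the origin, and to a constant $c_2$ on the other side. Integrating along rays and using the continuity of $a$, we find for every $x\in\Pi$ that
$$
a(tx)=\begin{cases}t(a(x)+c_1)-c_1,&0\le t\le1,\\ t(a(x)+c_2)-c_2,&t\ge1.\end{cases}
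$$
Hence $J_xa(x)=c_2-c_1$ on all of $\Pi$, which contains $p$ and $p'$. The claim follows.

\medskip
Call a unit vector $\theta\in y^\perp$ \emph{good} if $\mu$ is differentiable at $\theta$ and $y+r\theta\in G$ for almost all $r>0$. Almost every $\theta$ is good.

\medskip
\noindent{\bf Claim 2.} \emph{If $\theta$ is good, then $z(y+r\theta)$ has a limit $\lambda(\theta)$ as $r\to0$ with $y+r\theta\in G$. If $y\in G$, then $\lambda(\theta)=z(y)$.}

Take a unit vector $v$ orthogonal to $y$ and $\theta$. Then $h^r_{S_v}=|\ip v\cdot|$, while $a_v^r$ and $b_v^r$ converge as $r\to0$ to the directional derivatives at $y$. By $(*)$ and \eqref{Ja}, $2z(y+r\theta)$ tends to the jump of $(a_v)_y$ at $\theta$ in direction $v$. If $y\in G$, this jump is $2z(y)$ by Lemma~\ref{scalar}.

\medskip
Fix two linearly independent good vectors $\theta_1,\theta_2$. By Claim 1, $\lambda(\theta_1)=\lambda(\theta_2)=:\lambda$. Let $y+r_mp_m\in G$ with $r_m\to0$, $|p_m|=1$ and $p_m\to p$. Then $p$ is linearly independent of some $\theta_i$. Choose $t_m\to1$ with $y+r_mt_m\theta_i\in G$. Claim 1 gives $z(y+r_mp_m)\to\lambda$. So $z$ has a limit at every point of $\sfe$, equal to its value at the points of $G$.
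\end{proof}

\begin{definition}
A direction $v\in\sfe$ is \emph{regular} for $T$ if $\He h_M$ vanishes on $v^\perp$.
\end{definition}

By \eqref{jump}, the restrictions of $\He h_M$ to different hyperplanes are mutually singular. Hence all but countably many directions are regular. If $v$ is regular, almost every point of $v^\perp$ lies in $G$. Then \eqref{jump}, \eqref{Z} and Lemma~\ref{scalar} give
\begin{equation}\label{key}
\He(Z_\chi h_{S_v})=z_\chi\He h_{S_v}\ \text{ on }v^\perp,\qquad|\He(Z_\chi h_{S_v})|\le C_\chi\He h_M\ \text{ off }v^\perp .
\end{equation}

\begin{proposition}\label{sigma}
There is a continuous map $\sigma:\sfe\to\sfe$ such that $z_\chi=\chi\circ\sigma$ for every cut-off $\chi$.
\end{proposition}

\begin{proof}
For fixed $u$, the map $\chi\mapsto z_\chi(u)$ extends to a positive linear functional on $C^\infty(\sfe)$ with $z_1(u)=1$. So it is a probability measure. Suppose that this is not a point mass. Then there are cut-offs $\chi_1,\chi_2$ with disjoint supports, and $\varepsilon>0$, such that $z_{\chi_1},z_{\chi_2}\ge\varepsilon$ on a non-empty open set $U$.

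Choose a regular $v$ and a cut-off $\eta$ supported in $U$ that does not vanish identically on $v^\perp$. Let $h=h_{S_v}$. By \eqref{theta} and \eqref{key},
$$
\varepsilon\eta h\preceq Z_{\chi_i}h+C(h_M+h_B),\quad\text{that is,}\quad\varepsilon T(\eta h)\preceq\chi_iTh+C(h_B+Th_B).
$$
The complements of $\supp\chi_1$ and $\supp\chi_2$ cover the sphere, so $\varepsilon T(\eta h)\preceq C(h_B+Th_B)$. Applying $T^{-1}$ yields $\varepsilon\eta h\preceq C(h_M+h_B)$, which is false on $v^\perp$.

This defines $\sigma$. It is continuous because $\chi\circ\sigma$ is continuous for all $\chi$.
\end{proof}

The map $\sigma$ records where $T$ sends the non-trivial faces.

\begin{lemma}\label{faces}
There is $c>0$ such that $\diam F(TL,\sigma(u))\ge c|E|$ whenever $u\in G$, $E\subset u^\perp$ is a segment, and $h_L-h_E$ is smooth near $u$.
\end{lemma}

\begin{proof}
Let $y=\sigma(u)$, $\varepsilon>0$ and $L'=TL\cap(F(TL,y)+\varepsilon B)$. Then $h_{L'}=h_{TL}$ near $y$. Take a cut-off with $\chi(y)=1$ and $\chi h_{L'}=\chi h_{TL}$. Then $Z_\chi h_L=Z_\chi h_{T^{-1}L'}$. By Lemma~\ref{scalar} and \eqref{Zface}, $E$ is a summand of $F(T^{-1}L',u)$. Thus
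$$
|E|\le\diam T^{-1}L'\le C(\diam F(TL,y)+2\varepsilon),
$$
with $C$ given by Lemma~\ref{basic} for $T^{-1}$. Let $\varepsilon\to0$.
\end{proof}

\section{The action on segments and Grassmannians}\label{grass}

Everything in Section~\ref{local} applies to $T^{-1}$ as well. We denote the corresponding objects by $M'=TB$, $G'$, $Z'_\chi$ and $\sigma'$.

\begin{theorem}\label{segments}
Let $v$ be regular for $T$. Then $TS_v$ is a segment. If $w$ is its direction, then $\sigma$ maps $v^\perp\cap\sfe$ onto $w^\perp\cap\sfe$, and $\sigma'\circ\sigma$ is the identity on $v^\perp\cap\sfe$.
\end{theorem}

\begin{proof}
Put $h=h_{S_v}$, $P=TS_v$, $A=A(P)$ and $\Sigma=v^\perp\cap\sfe$. Since $v$ is regular, checking separately on and off $v^\perp$ shows that, for $f\in\D$ and $C_1,C_2\ge0$,
\begin{equation}\label{disj}
f\preceq h+C_1h_M\ \text{ and }\ f\preceq C_2(h_B+h_M)\quad\Longrightarrow\quad f\preceq C_1h_M .
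\end{equation}

\medskip
\noindent{\bf Claim 1.} \emph{We have $A=\sigma(\Sigma)$, and $\diam F(P,y)\ge2c$ for all $y\in A$.}

Lemma~\ref{faces} gives the bound at the points of $\sigma(\Sigma\cap G)$, and upper semicontinuity extends it to $\sigma(\Sigma)$. In particular $\sigma(\Sigma)\subset A$.

Let $y\notin\sigma(\Sigma)$. Take a cut-off $\chi$, equal to $1$ near $y$ and vanishing on $\sigma(\Sigma)$. By \eqref{key}, $Z_\chi h\preceq Ch_M$, so $\chi h_P\preceq Ch_B$. Let $N=\conv(B\cup\{ty\})$, where $t>1$ is so close to $1$ that $\chi=1$ near the cap $\Gamma=\{x\in\sfe:t\ip xy\ge1\}$. The function $h_N$ is linear on $\Gamma$ and equals $h_B$ outside $\Gamma$. By \eqref{theta}, for large $\lambda$ the function $f=\chi h_P-\lambda h_N$ satisfies $\He f\le\chi\He h_P$.

Thus $f\preceq h_P$, and also $f\preceq\chi h_P\preceq Ch_B$. We apply \eqref{disj} to $T^{-1}f$, with $C_1=0$, and obtain $f\preceq0$. Near $y$ we have $f\equiv h_P$, so $h_P$ is linear there. Hence $y\notin A$.

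\medskip
\noindent{\bf Claim 2.} \emph{The edge points of $P$ that belong to $G'$ are dense in $A$.}

Otherwise, Lemma~\ref{edge} gives an open set $V$ and a non-degenerate segment $E$, with orthogonal hyperplane $H$, such that $h_P\equiv h_E$ on $V$ and $V\cap H$ is non-empty and disjoint from $G'$. The sets $\{\diam F(M',\cdot)\ge1/k\}$ are closed and cover $V\cap H$. By Baire's theorem, after shrinking $V$, one of them contains $V\cap H$.

By \eqref{jump}, there is then $\varepsilon\in(0,1)$ with $\varepsilon\He h_E\le\He h_{M'}$ on $V$. Let $\eta$ be a cut-off supported in $V$, not identically zero on $H$. From \eqref{theta},
$$
\varepsilon\eta h_E\preceq h_P+Ch_B\quad\text{and}\quad\varepsilon\eta h_E\preceq h_{M'}+Ch_B .
$$
Now \eqref{disj}, applied to $T^{-1}(\varepsilon\eta h_E)$, yields $\varepsilon\eta h_E\preceq Ch_B$. This is false on $H$.

\medskip
\noindent{\bf Claim 3.} \emph{If $y\in G'$ is an edge point of $P$, $u\in\Sigma$ and $\sigma(u)=y$, then $\sigma'(y)=u$.}

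Let $\eta$ be a cut-off equal to $1$ near $u$, and let $L$ be a convex body with $h_L=\eta h+Ch_B$. Lemma~\ref{faces} applies to $L$ and $E=S_v$ at all points of $\Sigma\cap G$ close to $u$. By upper semicontinuity, $F(TL,y)$ is not a point.

On the other hand, $h_{TL}=Z'_\eta h_P+Ch_{M'}$. If $h_P\equiv h_E$ near $y$, Lemma~\ref{scalar} for $T^{-1}$ gives $(h_{TL})_y\equiv\eta(\sigma'(y))h_E$. So $\eta(\sigma'(y))>0$. Since the support of $\eta$ can be arbitrarily small, $\sigma'(y)=u$.

\medskip
By the three claims, $\sigma'(y)\in\Sigma$ and $\sigma(\sigma'(y))=y$ for a dense set of $y\in A$, and hence for all $y\in A$. So $\sigma'$ is a homeomorphism of $A$ onto a subset of $\Sigma\cong\mathbb S^{n-2}$. By (T1), $\sfe\setminus A$ has at most two components.

The function $h_P$ is linear on each of them, and $A$ is nowhere dense because $h_P$ is not differentiable on it. Therefore $P$ has at most two extreme points. As $P$ is not a point, it is a segment, and $A=w^\perp\cap\sfe$. Now (T1) forces $\sigma'(A)=\Sigma$, so $\sigma'$ inverts $\sigma$ on $\Sigma$.
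\end{proof}

\begin{corollary}\label{proj}
There is $g\in\GL(n)$ such that, after replacing $T$ by the normalization of $K\mapsto g(TK)$, both $\sigma$ and $\sigma'$ are the identity. Then, for each regular $v$, there is $\rho(v)>0$ with $Th_{S_v}\equiv\rho(v)h_{S_v}$.
\end{corollary}

\begin{proof}
Regular directions are dense. By Theorem~\ref{segments} for $T$ and for $T^{-1}$, the maps $\sigma$ and $\sigma'$ are inverse homeomorphisms. By continuity, each of them maps every great $(n-2)$-sphere onto another one. Taking intersections, $\sigma$ induces bijections of all the Grassmannians, compatible with inclusions.

By (T2) they come from some $g_0\in\GL(n)$. For regular $v$, the segment $TS_v$ is orthogonal to $g_0(v^\perp)$, so $g_0^{T}(TS_v)$ is parallel to $v$. Replace $T$ by the normalization of $K\mapsto g_0^T(TK)$. By Theorem~\ref{segments}, the new map $\sigma$ preserves all but countably many great $(n-2)$-spheres, hence all of them. So $\sigma(u)=\pm u$, and the sign is constant by continuity.

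Finally, replace $T$ by the normalization of $K\mapsto-TK$ if necessary. This does not change $M$. It changes $Z_\chi f$ into $Z_{\chi(-\cdot)}f$, up to the image under $T^{-1}$ of a smooth function, and such an image is differentiable on $G$. So it changes $\sigma$ into $-\sigma$.
\end{proof}

\section{From segments to convex bodies}\label{general}

We now assume that $\sigma=\sigma'=\mathrm{id}$, and we prove that $T$ is a dilation up to translations. From here on, a direction is called \emph{regular} if it is regular for both $T$ and $T^{-1}$. A polytope is \emph{regular} if all its edges have regular directions.

\begin{lemma}\label{lower}
Let $E$ be a segment with regular direction $v$, let $W\in\K^n$, and let $U$ be open. If $\He h_W\ge\He h_E$ on $U$, then $\He h_{TW}\ge\rho(v)\He h_E$ on $U$.
\end{lemma}

\begin{proof}
Let $\eta$ be a cut-off supported in $U$. By \eqref{theta}, $\eta h_E\preceq h_W+Ch_B$. Hence
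$$
Z'_\eta(Th_E)=T(\eta h_E)\preceq h_{TW}+Ch_{M'} .
$$
Restrict the Hessians to $v^\perp$. Since $Th_E\equiv\rho(v)h_E$, formulae \eqref{Z} and \eqref{key} for $T^{-1}$ give $\rho(v)\,\eta\,\He h_E\le\He h_{TW}$.
\end{proof}

The function $\rho$ is constant on the regular directions. To see this, let $\Delta$ be a regular triangle with edges $E_i$ and corresponding factors $\rho_i$. Then $T\Delta+T(-\Delta)$ is a translate of the hexagon $\sum_i\rho_iE_i$. By Lemma~\ref{lower}, $T\Delta$ has edges of length at least $\rho_i|E_i|$ at the outer normals of $\Delta$, and $T(-\Delta)$ has such edges at the opposite normals. These exhaust the edges of the hexagon. So $T\Delta$ is a triangle with edges $\rho_iE_i$, which forces $\rho_1=\rho_2=\rho_3$. Any two non-parallel regular directions occur in some regular triangle.

Composing with a dilation and normalizing changes neither $\sigma$ nor the regular directions. So we may assume that $\rho=1$.

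\begin{proposition}\label{polytopes}
Let $P$ be a regular polytope.
\begin{enumerate}[\rm(i)]
\item If $\He h_W\ge\He h_P$ near $x$, then $TW$ contains a translate of $F(P,x)$.
\item $TP=P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lower} near the relative interior points of the normal cones of the edges of $P$. This shows that $\He h_{TW}\ge\He h_P$ on every open set on which $\He h_W\ge\He h_P$. Taking directional derivatives at $x$, we see that $F(P,x)$ is a summand of $F(TW,x)$, which gives (i).

The choice $W=P$ gives $h_P\preceq h_{TP}$. In the same way $h_P\preceq h_{T^{-1}P}$, that is, $h_{TP}\preceq h_P$. So $TP$ is a translate of $P$, with the same Steiner point.
\end{proof}

Since $T$ is not known to be continuous, (ii) does not pass to the limit. The next proposition takes the place of continuity.

\begin{proposition}\label{lsc}
Let $K\in\K^n$. Let $e_1,\dots,e_N\in\sfe$ be points at which $h_K$ is differentiable, and let $\alpha_i>0$ satisfy $\sum_i\alpha_ie_i=0$. Put $\psi(f)=\sum_i\alpha_if(e_i)$. Then $\psi(h_{TK})\ge\psi(h_K)$.
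\end{proposition}

\begin{proof}
The functional $\psi$ vanishes on linear functions and is monotonic under inclusion. Put $\varphi=\psi\circ T$. By Lemma~\ref{basic},
\begin{equation}\label{phi}
0\le\varphi(h_L)\le C\diam L,\quad\forall\,L\in\K^n .
\end{equation}
Fix $\varepsilon>0$. To each $y\in\sfe$ we attach an open neighborhood $U_y$ and an operation $\Lambda_y$ on convex bodies, as follows.

(a) Let $y\notin\{e_1,\dots,e_N\}$. As $n\ge3$, there is $\nu\in\sfe$ outside all the spans of the pairs $\{y,e_i\}$. Then there are points $x_i$ with $\ip{x_i}\nu=1$, $\ip{x_i}y<0$ and $\ip{x_i}{e_i}>0$. For large $\lambda$, the polytope $\Delta=\lambda\conv\{x_1,\dots,x_N\}$ lies in a hyperplane orthogonal to $\nu$ and satisfies
$$
h_\Delta(\nu)>h_K(\nu),\qquad h_\Delta(e_i)>h_K(e_i)\ \ \forall\,i,\qquad h_\Delta(y)<h_K(y).
$$
Choose $U_y$ such that $h_\Delta<h_K$ on its closure, and set $\Lambda_yL=\conv(L\cup\Delta)$.

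(b) Let $y=e_i$. Let $Q$ be a cube of diameter $\varepsilon$ centered at the point $F(K,y)$. Choose $U_y$ such that $F(K,x)$ lies in the interior of $Q$ for all $x$ in the closure of $U_y$. Set $\Lambda_yL=L\cap Q$.

In both cases $\Lambda_y$ is continuous at $K$, it maps polytopes near $K$ to polytopes, and $h_{\Lambda_yL}=h_L$ on $U_y$ for all $L$ near $K$.

Take a finite subcover $(U_j)$, with operations $\Lambda_j$. At most $N$ of its members are of type (b). Take cut-offs $\chi_j$ supported in $U_j$ with $\sum_j\chi_j=1$. Let $P_m^0\to K$ be polytopes. Only countably many directions are not regular, so there are rotations $\vartheta_m\to\mathrm{id}$ for which all the polytopes
$$
P_m=\vartheta_mP_m^0,\qquad P_{m,j}=\vartheta_m\Lambda_jP_m^0
$$
are regular. We have $P_{m,j}\to K_j:=\Lambda_jK$. Put $f_m=h_K-h_{P_m}$. For large $m$,
$$
\chi_jf_m=\chi_j(h_{K_j}-h_{P_{m,j}}).
$$

Fix $j$. By Lemma~\ref{glue} there are bodies $R_m\to\{0\}$ such that the function $h_{P_{m,j}}+\chi_jf_m+h_{R_m}$ has Hessian at least
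$$
(1-\chi_j)\He h_{P_{m,j}}+\chi_j\He h_{K_j}\ge0 .
$$
So it is the support function of a convex body $W_m$. By \eqref{phi} and Proposition~\ref{polytopes}(ii),
\begin{equation}\label{piece}
\varphi(\chi_jf_m)=\varphi(h_{W_m})-\psi(h_{P_{m,j}})-\varphi(h_{R_m})=\varphi(h_{W_m})-\psi(h_{K_j})+o(1).
\end{equation}

In case (a) we have $\psi(h_{K_j})=\psi(h_\Delta)$. For large $m$, the cut-off $\chi_j$ vanishes near $\vartheta_m\nu$, and $F(P_{m,j},\vartheta_m\nu)=\vartheta_m\Delta$. By Proposition~\ref{polytopes}(i), $TW_m$ contains a translate of $\vartheta_m\Delta$. Hence $\varphi(h_{W_m})\ge\psi(h_\Delta)+o(1)$, and \eqref{piece} gives $\varphi(\chi_jf_m)\ge o(1)$.

In case (b) we have $\varphi(h_{W_m})\ge0$ and $\diam K_j\le\varepsilon$. So $\varphi(\chi_jf_m)\ge-\varepsilon\sum_i\alpha_i+o(1)$.

Summing over $j$, and using $TP_m=P_m$, we obtain
$$
\psi(h_{TK})-\psi(h_{P_m})=\varphi(f_m)\ge-N\varepsilon\sum_i\alpha_i+o(1).
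$$
Let $m\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $n\ge3$]
Let $\Phi$ be an automorphism. After the reductions above, we have to show that $f=h_{TK}-h_K$ is linear for every $K$.

Let $X\subset\sfe$ be the dense set where both $h_K$ and $h_{TK}$ are differentiable. Apply Proposition~\ref{lsc} to $T$ and $K$, and also to $T^{-1}$ and $TK$. It follows that $\sum_i\alpha_if(e_i)=0$ for every relation $\sum_i\alpha_ie_i=0$ with $e_i\in X$ and $\alpha_i>0$.

Every finite subset of $X$ lies in a finite subset of $X$ whose convex hull contains the origin in its interior. Hence every linear relation among points of $X$ is a difference of two relations with positive coefficients. So $f$ agrees with a linear function on $X$, and thus everywhere.

Undoing the reductions, we get $\Phi K=gK+t(K)$ with $g\in\GL(n)$ and $t(K)\in\R^n$. The map $t$ is additive because $\Phi$ is. The map $x\mapsto gx+t(\{x\})$ is bijective because $\Phi$ permutes the points.

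Conversely, an operator of this form is additive. It permutes the translation classes and maps each class bijectively onto its image class, so it is bijective.
\end{proof}

\section{The planar case}\label{plane}

\begin{proof}[Proof of Theorem~\ref{main} for $n=2$]
The surface area measure identifies the translation classes in $\K^2$, additively, with the cone $\C$ of finite positive measures $\mu$ on $\sfed$ such that $\int x\,d\mu(x)=0$ (see \cite[Sections 8.2 and 8.3]{Sch}). By Lemma~\ref{basic}, an automorphism induces a linear bijection $T$ of $\C$. As above, it suffices to show that $T$ is induced by an element of $\GL(2)$.

A measure $\mu\in\C$ has finite support if and only if $\{\nu\in\C:\nu\le\mu\}$ has finite dimension. So $T$ permutes the finitely supported measures. Let $\C_X$ be the cone of measures in $\C$ supported in $X$. Call a finite set $X$ \emph{rich} if the origin is interior to $\conv(X\setminus\{x\})$ for all $x\in X$. Then $\C_X$ has dimension $\#X-2$, and it has exactly $\#X$ facets, given by $\mu(\{x\})=0$.

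If $\mu$ has support $X$ and $X'=\supp T\mu$, then $T\C_X=\C_{X'}$, and $\#X'=\#X$ by comparing dimensions. Since $T$ matches the facets, there are a bijection $\tau:X\to X'$ and numbers $a(x)>0$, both unique, with
$$
T\mu=\sum_{x}a(x)\mu(\{x\})\,\delta_{\tau(x)},\quad\forall\,\mu\in\C_X .
$$
By uniqueness, $\tau$ and $a$ do not change when $X$ is enlarged. So they are defined on all of $\sfed$.

As $T\mu\in\C$, the vectors $a(x)\tau(x)$ satisfy every positive linear relation among the points $x$, and hence every linear relation. Thus $a(x)\tau(x)=g_0x$ for a linear map $g_0$, which is invertible since $a>0$. This is the way in which $|\det g_0|\,g_0^{-T}$ acts on surface area measures. After composing with the inverse of this map, we may assume that $T$ fixes all finitely supported measures.

For any finite positive measure $\mu$ on $\sfed$, choose a finitely supported positive $\pi$ with $\mu+\pi\in\C$, and put
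$$
\widehat T\mu=T(\mu+\pi)-\pi .
$$
This does not depend on $\pi$. Indeed, for a second choice $\pi'$ there is a finitely supported positive $\pi''$ with $\pi+\pi''$ and $\pi'+\pi''$ in $\C$, and we can evaluate $T(\mu+\pi+\pi'+\pi'')$ in two ways. Choosing $\pi$ and $\pi'$ with disjoint supports shows that $\widehat T\mu\ge0$.

The map $\widehat T$ is additive and preserves $\int x\,d\mu$. It has an inverse with the same properties, built from $T^{-1}$. Let $\mu$ be supported in a closed arc $I$ of small length $\delta$. If $0\le\nu\le\widehat T\mu$, then $\widehat T^{-1}\nu\le\mu$, so $\int x\,d\nu$ lies in the cone over $I$. Hence $\widehat T\mu$ is supported in $I$. Since the two measures have the same first moment, the ratio of their masses lies between $\cos\delta$ and $1/\cos\delta$.

Splitting an arbitrary $\mu$ over short arcs and letting $\delta\to0$, we get $\widehat T\mu=\mu$. So $T$ is the identity.
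\end{proof}

\section{Isometries for the $L_2$ metric}\label{iso}

Recall that $\delta_2(K,L)=\|h_K-h_L\|_{L_2(\sfe)}$.

\begin{proof}[Proof of Theorem~\ref{isom}]
The maps in the statement are isometries, because $h_K$ is the orthogonal sum of $h_{K-\st(K)}$ and $\ip{\st(K)}\cdot$.

Conversely, let $\Phi$ be a bijective isometry. It is an isometry of a convex subset of a Hilbert space, hence affine. The points form the only minimal face of this convex set, so $\Phi\{0\}$ is a point. Subtracting it, we may assume that $\Phi$ is additive and positively homogeneous. Then $\Phi$ extends to a linear isometry of $\D$.

This isometry acts on the linear functions by some $g_2\in\mathrm O(n)$, and it preserves their orthogonal complement. Thus $\st(\Phi K)=g_2\st(K)$. By Theorem~\ref{main}, $\Phi f\equiv f\circ g^T$ for some $g\in\GL(n)$. It remains to prove that $g$ is orthogonal.

Every cap contains the support of a smooth $f\ne0$ such that both $f$ and $f\circ g^T$ are orthogonal to the linear functions, as these are finitely many linear conditions. For such an $f$,
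$$
\int_{\sfe}f(u)^2\,du=\int_{\sfe}f(g^Tu)^2\,du=\int_{\sfe}\frac{f(u)^2}{|\det g|\,|g^{-T}u|^{n+2}}\,du .
$$
So $|\det g|\,|g^{-T}u|^{n+2}=1$ at some point of every cap, and therefore everywhere. It follows that $g=\lambda g_1$ with $g_1\in\mathrm O(n)$ and $\lambda>0$, and then that $\lambda=1$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{glue}]
Let $f=h_K-h_{K_m}$ and $\varepsilon=\max_{\sfe}|f|$. We may assume that $0<\varepsilon\le1$. All the matrices below annihilate the radial direction and have the same homogeneity. So it is enough to compare them at $x\in\sfe$ on vectors $\xi\perp x$.

The function $p=f^2/h_B$ is $1$-homogeneous. Since $f$ is Lipschitz and $\nabla f$ is of bounded variation, the product rule gives
$$
\He p(\xi,\xi)=2(\partial_\xi f)^2+2f\,\He f(\xi,\xi)-f^2|\xi|^2 .
$$
Hence $p+2\varepsilon(h_K+h_{K_m})+\varepsilon^2h_B$ has Hessian at least $2(\partial_\xi f)^2$. It is therefore the support function of a convex body $R'$, and $\|R'\|\le C\varepsilon$. Moreover,
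$$
|\Theta_\chi(f)(\xi,\xi)|\le C\big(|\xi|\,|\partial_\xi f|+\varepsilon|\xi|^2\big)\le C\big(\varepsilon^{1/2}|\xi|^2+\varepsilon^{-1/2}(\partial_\xi f)^2\big).
$$
So we may take $R_m=C(\varepsilon^{1/2}B+\varepsilon^{-1/2}R')$, for which $\|R_m\|\le C\varepsilon^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{edge}]
Regard $A=A(P)$ as a cone, and let $V$ be an open ball in $\R^n\setminus\{0\}$ meeting $A$. The components of the complement of $A$ are the interiors of the $n$-dimensional normal cones of $P$. There are countably many of them, and we call them cells.

The set $A$ is covered by the closed sets $\{J_eh_P\ge c/\sqrt n\}$, where $e$ runs through an orthonormal basis. By Baire's theorem, after shrinking $V$, one of them contains $A\cap V$. Fix this $e$. The derivative of $h_P$ along a line is monotonic and bounded, so every line parallel to $e$ meets $A\cap V$ in finitely many points.

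Take $y\in A\cap V$ and a small $t>0$ with $y\pm te\in V\setminus A$. These two points lie in different cells, because $J_eh_P(y)>0$. For all small $x\in e^\perp$, the segment $[y+x-te,\,y+x+te]$ joins the same two cells and crosses $A$ finitely many times. So it contains a point common to the closures of two different cells.

By countability, there are two different points $a,b\in P$ whose normal cones are $n$-dimensional and meet $V$ in a common convex set of dimension $n-1$. Near a relative interior point of this set, each of the two cones contains a half-ball. There, $h_P=\max\{\ip a\cdot,\ip b\cdot\}=h_{[a,b]}$. So this point is an edge point.
\end{proof}

\end{document}
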